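\documentclass[oneside]{amsart}
\usepackage{amssymb}

\title{Quasi-factors of zero entropy extensions: a proof by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{abstract}
We give a short proof of Meyerovitch's theorem: if a factor map of
$\sigma$-finite measure preserving systems has zero relative entropy,
then so does the projection that it induces on any quasi-factor. The
proof draws a finite random sample from the random measure and applies
the basic inequalities for Shannon entropy to it. No joinings or
disjointness theorems are used, and the systems need not be
conservative, ergodic or invertible.
\end{abstract}

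\maketitle

\section{Introduction}

A quasi-factor of a measure preserving system is a stationary random
measure whose mean is the invariant measure. The notion is due to
Glasner \cite{G83}. For probability preserving systems, Glasner and
Weiss \cite{GW95} showed that quasi-factors inherit zero entropy, and
Glasner, Thouvenot and Weiss \cite{GTW} obtained a relative version.
Meyerovitch \cite{M} carried the theory over to $\sigma$-finite
systems. He found that in this setting zero Krengel entropy does not
force a quasi-factor to have zero entropy, whereas zero
\emph{relative} entropy is always inherited.

This paper gives a simpler proof of the last result, which is theorem
4.2 of \cite{M} and theorem \ref{thm:main} below. The proof in
\cite{M}, the only earlier one we know in this generality, rests on
the relative Pinsker factors and the relative disjointness theorem
that Danilenko and Rudolph \cite{DR} developed for infinite measures.
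We work directly from the definition of relative entropy.

The idea is as follows. Let $\pi:X\to Y$ be the factor map, and sample
points of $X$ with intensity $c\gamma$, where $\gamma$ is the random
measure and $c$ is large. The images of these points in $Y$ reveal
nothing about $\gamma$ beyond its projection to $Y$. Given the images,
zero relative entropy lets us describe the first $n$ steps of the
itineraries of all the points at a total cost of $c\cdot o(n)$.
Counting the points that lie in a set $A$ at time $k$ then gives a
good estimate of $\gamma(T^{-k}A)$.

\section{Preliminaries and definitions}

A \emph{system} $(X,\B,\mu,T)$ is a standard $\sigma$-finite measure
space with a measure preserving map. We write $X^*$ for the set of
measures on $X$, and $\B^*$ for the $\sigma$-algebra generated by the
functions $\gamma\mapsto\gamma(B)$, $B\in\B$. Put
$T_*\gamma=\gamma\circ T^{-1}$. A \emph{quasi-factor} is a system
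$(X^*,\B^*,\xi,T_*)$ in which $\xi$ is a $T_*$-invariant probability
and
\begin{equation}\label{eq:bary}
\int_{X^*}\int_X f\,d\gamma\,d\xi(\gamma)=\int_X f\,d\mu
\qquad\text{for all measurable } f:X\to[0,\infty].
\end{equation}
In particular, if $\mu(B)<\infty$ then $\gamma(B)<\infty$ almost
surely.

A \emph{factor map} onto a system $(Y,\C,\nu,S)$ is a measurable map
$\pi:X\to Y$ with $\pi\circ T=S\circ\pi$ and $\nu=\mu\circ\pi^{-1}$.
The map $\pi_*\gamma=\gamma\circ\pi^{-1}$ is then a factor map from
$\xi$ onto a quasi-factor of $S$, denoted by $\pi_*(\xi)$.

\subsection{Relative entropy}

Fix a disintegration $\mu=\int\mu_y\,d\nu(y)$ in which every $\mu_y$
is a probability. For a countable partition $\alpha$ of $X$, let
$\alpha(x)$ be the cell containing $x$, let
$\alpha^n=\bigvee_{k=0}^{n-1}T^{-k}\alpha$, and put
\[
H_\mu(\alpha\mid\C)=\int_X-\log\mu_{\pi x}(\alpha(x))\,d\mu(x).
\]
The \emph{relative entropy} is
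\[
h(T\mid S)=\sup_\alpha\lim_{n\to\infty}\frac1nH_\mu(\alpha^n\mid\C),
\]
where $\alpha$ ranges over partitions with
$H_\mu(\alpha\mid\C)<\infty$. This is the definition of \cite{DR}; see
\cite[section 7]{JMRR} for its agreement with the definition by
induced transformations. We call $\pi$ a \emph{zero entropy extension}
if $h(T\mid S)=0$.

Call $A\in\B$ \emph{local} if $A\subset\pi^{-1}C$ for some $C\in\C$
with $\nu(C)<\infty$. In that case $\alpha=\{A,X\setminus A\}$
satisfies $H_\mu(\alpha\mid\C)\le\nu(C)\log2<\infty$. These are the
only partitions to which we apply the zero entropy hypothesis.

A quasi-factor preserves a probability, so its relative entropy is the
classical one. For a finite partition $\beta$ of $X^*$, let
$H_\xi(\beta\mid\C^*)$ be its conditional entropy given $\pi_*\gamma$,
let $\beta^n=\bigvee_{k=0}^{n-1}T_*^{-k}\beta$, and put
\[
h_\xi(\beta\mid S_*)=\lim_{n\to\infty}\frac1nH_\xi(\beta^n\mid\C^*),
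\qquad
h_\xi(T_*\mid S_*)=\sup_\beta h_\xi(\beta\mid S_*).
\]

\subsection{Shannon entropy}

We use the chain rule, subadditivity, the fact that conditioning does
not increase entropy, and the four standard facts below. Here $U,V$
are random variables with countably many values, and $W,Z$ are
arbitrary random variables.
\begin{itemize}
\item[(a)] $H(U\mid W)\le H(V\mid W)+H(U\mid V)$.
\item[(b)] If $U$ and $W$ are conditionally independent given $Z$,
then $H(U\mid Z)=H(U\mid Z,W)\le H(U\mid W)$.
\item[(c)] (Gibbs' inequality.) If $q(\cdot\mid w)$ is a probability
vector depending measurably on $w$, then
$H(V\mid W)\le\EE[-\log q(V\mid W)]$.
\item[(d)] For events $F,F'$ we have
$H(1_F\mid1_{F'})\le H(1_{F\triangle F'})$, which tends to $0$ with
$\PP(F\triangle F')$.
\end{itemize}

\section{Quasi-factors of zero entropy extensions}

When $\mu$ is a probability and $Y$ is a single point, the following
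theorem gives the result of Glasner and Weiss \cite{GW95}. It is
stated in \cite{M} for conservative systems, a hypothesis that we
shall not need.

\begin{theorem}[Meyerovitch]\label{thm:main}
Let $\pi:(X,\B,\mu,T)\to(Y,\C,\nu,S)$ be a factor map with
$h(T\mid S)=0$. Then $h_\xi(T_*\mid S_*)=0$ for every quasi-factor
$(X^*,\B^*,\xi,T_*)$ of $T$. That is, $\xi$ is a zero entropy
extension of $\pi_*(\xi)$.
\end{theorem}

Our proof builds on two earlier ideas. The first is that a random
\emph{probability} measure can be recovered from an infinite sequence
of independent samples. This is the de Finetti description of
quasi-factors by infinite self-joinings, due to Glasner and Weiss
\cite{GW03}, and it yields the theorem of \cite{GW95}; for a related
use of infinite self-joinings see \cite{LPT} and \cite{FL}. An
infinite random measure cannot be sampled in that way. We take instead
a Poisson sample in a window of finite measure, that is, a Cox process
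\cite{C}. The second idea is the point-by-point computation of
conditional entropy for marked Poisson processes, by Janvresse,
Meyerovitch, Roy and de la Rue \cite[section 4]{JMRR}. Their
computation uses conditional independence of the marks, which can fail
here. We need only an upper bound, and for that the barycenter
condition is enough.

In topological dynamics, Liu and Qiao \cite{LQ} prove an analogue of
theorem \ref{thm:main} for compact systems by combinatorial methods,
and Xie, Chen and Zhou \cite{XCZ} use empirical measures to bound
covering numbers of the space of probability measures.

The next lemma holds for any factor map $\pi$ and any quasi-factor
$\xi$.

\begin{lemma}\label{lem:sample}
Let $A$ be a local set, $t\ge0$ and $c>0$. Put
\[
\alpha=\{A,X\setminus A\},\qquad Q=\{\gamma:\gamma(A)>t\},\qquad
\beta=\{Q,X^*\setminus Q\}.
\]
Let $\gamma$ have law $\xi$, let $N_c$ be Poisson with mean
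$c\gamma(A)$ conditionally on $\gamma$, and put
$\delta(c)=H(1_Q(\gamma)\mid N_c)$. Then for every $n\ge1$,
\begin{equation}\label{eq:key}
H_\xi(\beta^n\mid\C^*)\le c\,H_\mu(\alpha^n\mid\C)+n\,\delta(c).
\end{equation}
\end{lemma}

\begin{proof}
Choose $C\in\C$ of finite measure with $A\subset\pi^{-1}C$. Put
$D=\bigcup_{k=0}^{n-1}S^{-k}C$ and $E=\pi^{-1}D$. Then $E$ contains
$T^{-k}A$ for $0\le k<n$, and $\gamma(E)<\infty$ almost surely.

Given $\gamma$, draw a Poisson number $M$ with mean $c\gamma(E)$, and
then draw $x_1,\dots,x_M$ independently with law
$\gamma(\cdot\cap E)/\gamma(E)$. (If $\gamma(E)=0$ then $M=0$.)
Consider the three random lists
\begin{align*}
U&=(U_0,\dots,U_{n-1}),\quad\text{where }U_k=1_Q(T_*^k\gamma),\\
V&=(\alpha^n(x_1),\dots,\alpha^n(x_M)),\\
W&=(\pi x_1,\dots,\pi x_M).
\end{align*}
The first two take countably many values.

Write $\eta=\pi_*\gamma$. Given $\gamma$, the length of $W$ is Poisson
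with mean $c\eta(D)$, and its entries are drawn independently with law
$\eta(\cdot\cap D)/\eta(D)$. This conditional law depends only on
$\eta$, so $W$ and $\gamma$ are conditionally independent given
$\eta$. Since $U$ is a function of $\gamma$, facts (b) and (a) give
\begin{equation}\label{eq:split}
H_\xi(\beta^n\mid\C^*)=H(U\mid\eta)\le H(U\mid W)
\le H(V\mid W)+H(U\mid V).
\end{equation}

To bound $H(V\mid W)$, apply (c) with
\[
q(a_1,\dots,a_m\mid y_1,\dots,y_m)=\prod_{i=1}^m\mu_{y_i}(a_i),
\qquad a_i\in\alpha^n.
\]
Writing $I(x)=-\log\mu_{\pi x}(\alpha^n(x))\ge0$ and using
\eqref{eq:bary}, we get
\begin{equation}\label{eq:names}
H(V\mid W)\le\EE\sum_{i=1}^M I(x_i)
=c\int_{X^*}\int_E I\,d\gamma\,d\xi(\gamma)
\le c\,H_\mu(\alpha^n\mid\C).
\end{equation}

To bound $H(U\mid V)$, let $R_k=\#\{i:T^kx_i\in A\}$ for $0\le k<n$.
This is a function of $V$. Given $\gamma$, it counts the successes in
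a Poisson number of independent trials, each with success probability
$\gamma(T^{-k}A)/\gamma(E)$. It is therefore Poisson with mean
$c\gamma(T^{-k}A)=c\,(T_*^k\gamma)(A)$. As $\xi$ is $T_*$-invariant,
$(U_k,R_k)$ has the same law as $(1_Q(\gamma),N_c)$. Hence
\begin{equation}\label{eq:counts}
H(U\mid V)\le\sum_{k=0}^{n-1}H(U_k\mid R_k)=n\,\delta(c).
\end{equation}
Substituting \eqref{eq:names} and \eqref{eq:counts} in
\eqref{eq:split} proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $A$, $t$, $Q$ and $\beta$ be as in the lemma. By hypothesis
$H_\mu(\alpha^n\mid\C)=o(n)$, so \eqref{eq:key} gives
\[
h_\xi(\beta\mid S_*)\le\delta(c)\qquad\text{for every }c>0.
\]
Given $\gamma$, the variable $N_c/c$ has mean $\gamma(A)$ and variance
$\gamma(A)/c$. Let $F_c$ be the event $\{N_c/c>t+c^{-1/3}\}$. By
Chebyshev's inequality, as $c\to\infty$ the probability
$\PP(F_c\mid\gamma)$ tends to $0$ if $\gamma(A)\le t$, and to $1$ if
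$t<\gamma(A)<\infty$. Bounded convergence gives
$\PP(F_c\triangle\{\gamma\in Q\})\to0$. By (d),
\[
\delta(c)\le H(1_Q(\gamma)\mid1_{F_c})\longrightarrow0,
\]
and so $h_\xi(\beta\mid S_*)=0$.

The passage to other partitions is the usual one. For finite
partitions $\beta_1,\beta_2$ of $X^*$, subadditivity, (a) and the
invariance of $\xi$ give
\begin{align*}
h_\xi(\beta_1\vee\beta_2\mid S_*)
 &\le h_\xi(\beta_1\mid S_*)+h_\xi(\beta_2\mid S_*),\\
h_\xi(\beta_1\mid S_*)
 &\le h_\xi(\beta_2\mid S_*)+H_\xi(\beta_1\mid\beta_2).
\end{align*}
Let $\mathcal Z$ be the family of $P\in\B^*$ with
$h_\xi(\{P,X^*\setminus P\}\mid S_*)=0$. By the first inequality,
$\mathcal Z$ is an algebra. By the second and (d), it is closed under
limits in measure, so it is a $\sigma$-algebra. We have shown that
$\gamma\mapsto\gamma(A)$ is $\mathcal Z$-measurable for every local
$A$. Since $\nu$ is $\sigma$-finite, every set in $\B$ is the union of
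an increasing sequence of local sets, and therefore $\mathcal Z=\B^*$.
Every finite partition is a join of finitely many two-set partitions,
so the first inequality now gives $h_\xi(T_*\mid S_*)=0$.
\end{proof}

The argument makes no use of the order of the times $0,\dots,n-1$.
Suppose that a countable group $G$ acts on $X$ and $Y$ preserving the
measures, that $\pi$ is equivariant, and that $\xi$ is $G$-invariant
and satisfies \eqref{eq:bary}. For a finite set $K\subset G$, write
$\alpha^K=\bigvee_{g\in K}g^{-1}\alpha$. Letting $k$ range over $K$ in
the proof of the lemma gives
\[
H_\xi(\beta^K\mid\C^*)\le c\,H_\mu(\alpha^K\mid\C)+|K|\,\delta(c).
\]
Taking $K$ along a F{\o}lner sequence, we obtain theorem
\ref{thm:main} for countable amenable groups with the same proof.

\section{Poisson suspensions}

The law $\mu^*$ of the Poisson process with intensity $\mu$ is
$T_*$-invariant and satisfies \eqref{eq:bary}. The resulting
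quasi-factor is the \emph{Poisson suspension} of $T$, and its
projection is the suspension $\nu^*$ of $S$. As in \cite{M}, we
recover the following result of \cite{JMRR}.

\begin{corollary}
If $h(T\mid S)=0$, then the Poisson suspension of $T$ is a zero
entropy extension of the Poisson suspension of $S$.
\end{corollary}

Suspensions also explain the free parameter $c$ in lemma
\ref{lem:sample}. For invertible conservative systems with no
invariant set of finite positive measure, it is proved in
\cite[section 7]{JMRR} that $h_{\mu^*}(T_*\mid S_*)=h(T\mid S)$. As
observed in \cite{M}, a Poisson process of intensity $s\mu$, with mass
$1/s$ placed at each point, is then a quasi-factor of relative entropy
$s\,h(T\mid S)$, for any $s>0$. Thus when $0<h(T\mid S)<\infty$, no
fixed multiple of $h(T\mid S)$ bounds the relative entropies of all
quasi-factors, and the term $n\,\delta(c)$ in \eqref{eq:key} cannot be
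dropped.

\begin{thebibliography}{99}

\bibitem{C}
D.~R. Cox.
Some statistical methods connected with series of events.
\emph{J. Roy. Statist. Soc. Ser. B}, 17:129--164, 1955.

\bibitem{DR}
A.~I. Danilenko and D.~J. Rudolph.
Conditional entropy theory in infinite measure and a question of
Krengel.
\emph{Israel J. Math.}, 172:93--117, 2009.

\bibitem{FL}
K.~Fr\c{a}czek and M.~Lema\'nczyk.
A note on quasi-similarity of Koopman operators.
arXiv:0903.3109, 2009.

\bibitem{G83}
S.~Glasner.
Quasi-factors in ergodic theory.
\emph{Israel J. Math.}, 45:198--208, 1983.

\bibitem{GTW}
E.~Glasner, J.-P. Thouvenot, and B.~Weiss.
Entropy theory without a past.
\emph{Ergodic Theory Dynam. Systems}, 20:1355--1370, 2000.

\bibitem{GW95}
E.~Glasner and B.~Weiss.
Quasi-factors of zero-entropy systems.
\emph{J. Amer. Math. Soc.}, 8:665--686, 1995.

\bibitem{GW03}
E.~Glasner and B.~Weiss.
Quasifactors of ergodic systems with positive entropy.
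\emph{Israel J. Math.}, 134:363--380, 2003.

\bibitem{JMRR}
\'E.~Janvresse, T.~Meyerovitch, E.~Roy, and T.~de~la Rue.
Poisson suspensions and entropy for infinite transformations.
\emph{Trans. Amer. Math. Soc.}, 362:3069--3094, 2010.
Section numbers refer to arXiv:0801.3155.

\bibitem{LPT}
M.~Lema\'nczyk, F.~Parreau, and J.-P. Thouvenot.
Gaussian automorphisms whose ergodic self-joinings are Gaussian.
\emph{Fund. Math.}, 164:253--293, 2000.

\bibitem{LQ}
K.~Liu and Y.~Qiao.
Relative topological entropy and relative mean dimension of induced
factors.
arXiv:2511.18040, 2025.

\bibitem{M}
T.~Meyerovitch.
Quasi-factors for infinite-measure preserving transformations.
arXiv:0806.2967, 2008.
Published as: Quasi-factors and relative entropy for
infinite-measure-preserving transformations,
\emph{Israel J. Math.}, 185:43--60, 2011.
Theorem numbers refer to the arXiv version.

\bibitem{XCZ}
Y.~Xie, E.~Chen, and X.~Zhou.
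Entropy scales in topological dynamical systems.
arXiv:2608.10460, 2026.

\end{thebibliography}

\end{document}
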